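# ADF goodness-of-fit tests with the optimal order of accuracy for perturbed dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study goodness-of-fit testing of a parametric trend for a multidimensional diffusion process with small noise $\varepsilon$. If the trend has Hölder smoothness $\beta>1$ in the parameter, we construct a test process whose null law is within $C\varepsilon^{\beta-1}(\ln 1/\varepsilon)^{-\beta/2}$ of the Wiener measure in total variation, with no loss of local power. We show that this order cannot be improved. The resulting tests are asymptotically distribution free and consistent against every fixed alternative that can be detected.

## 1. Introduction

Let $X=\{X_t,\ 0\le t\le 1\}$ be an observed path of the $n$-dimensional process
$$
dX_t=S(t,X_t)\,dt+\varepsilon\sigma(t,X_t)\,dW_t,\qquad X_0=x_0. \tag{1.1}
$$
Here $W$ is an $n$-dimensional Wiener process. The matrix $\sigma$, the point $x_0$ and the noise level $\varepsilon$ are known, and the trend $S$ is not. Any other finite time horizon reduces to this one by scaling. The hypothesis under test is
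$$
\mathscr H_0:\quad S(t,x)=S(\theta,t,x)\ \text{ for some }\theta\in\Theta,
$$
where $\Theta\subset\mathbb R^d$ is open and bounded. Write $\mathbf P_\theta$ and $\mathbf E_\theta$ for the corresponding law and expectation. For a test $\psi_\varepsilon$, possibly randomized, and $\alpha\in(0,1)$, define the size error
$$
\delta_\alpha(\psi_\varepsilon)=\sup_{\theta\in\Theta}|\mathbf E_\theta\psi_\varepsilon-\alpha|.
$$
Let $\mathcal K_\alpha$ be the class of tests with $\delta_\alpha(\psi_\varepsilon)\to0$ as $\varepsilon\to0$. A test is *asymptotically distribution free* (ADF) if the null limit of its statistic depends on none of $S$, $\sigma$, $\theta$. We ask how small the size error of ADF tests can be when they keep their local power.

We first recall what is known. For $n=1$, Kutoyants [13] constructed two ADF tests of Cramér–von Mises type.

- The first is based on a time change. It requires $d=1$ and is inconsistent against some fixed alternatives.
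- The second uses the martingale transform of Khmaladze [10]. It allows any $d$, but the Fisher information of every terminal interval $[t,1]$ must be non-degenerate.

Both theorems give weak convergence of a single functional, without a rate, and need derivatives of the coefficients in $t$ and $x$. Related tests based on the score process and on a minimum distance estimator, both for $d=1$, are in [14] and [2].

In other models the terminal non-degeneracy is avoided by Khmaladze's unitary transformation [11]; see [12] for regression and [6] for point processes. These are also weak convergence results. Barber and Janson [1] and Bhaduri et al. [4] bound the size of resampling tests in total variation, for arbitrary statistics. For smooth finite-dimensional models there is a higher-order theory of approximate ancillarity [8, 19] and of the bootstrap calibration of a given test [3, 18]. To our knowledge, none of these works determines the best accuracy compatible with local power.

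We determine it for the model (1.1). Put
$$
\ell=\ln\frac1\varepsilon,\qquad r_\varepsilon=\varepsilon^{\beta-1}\ell^{-\beta/2},
$$
where $\beta>1$ is the smoothness of $S$ in $\theta$. The coefficients need only be measurable in $t$ and Lipschitz in $x$. The dimensions $n,d$ are arbitrary, and no terminal non-degeneracy is required. The results are as follows.

1. There is a process $\hat W_\varepsilon$, computed from $X$, whose null law is within $Cr_\varepsilon$ of the Wiener measure in total variation. To first order it is a linear transform of the noise that discards only the $d$ directions tangent to the model (Theorem 1).
2. Tests based on $\hat W_\varepsilon$ can attain the local power envelope. They are consistent against exactly those fixed alternatives for which a consistent test exists in $\mathcal K_\alpha$ (Theorem 2).
3. The order $r_\varepsilon$, including the logarithm, cannot be improved (Theorem 3).

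Under the assumptions of [13], the error $o(1)$ for one functional thus becomes $O(\varepsilon/\ln\frac1\varepsilon)$ for all measurable functionals at once. If $S$ is infinitely differentiable in $\theta$, any prescribed power of $\varepsilon$ is attainable.

The construction draws a parameter value from an approximate posterior and rotates the residual computed at that value. The rotation is Khmaladze's [11]. Evaluating residuals at a random parameter goes back to Durbin [7] and, for posterior draws, to Johnson [9]. Rejection steps are used to pass between statistical models in [17]. Logarithmic gains from approximation of high degree are familiar in functional estimation [5, 15]. The main new step is Lemma 4, which corrects the selection probabilities so that the selection leaves the law of the residual almost unchanged.

## 2. Auxiliary results

Throughout, $\varepsilon$ is sufficiently small, and $c,C>0$ denote constants independent of $\varepsilon$ and of the parameter values. A dot means differentiation in $\theta$ and a star means the adjoint. The $d\times d$ unit matrix is $\mathbb J$, and $\|\cdot\|_\infty$ is the uniform norm of a path. The notation $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refers to $\mathbb H=L^2([0,1],\mathbb R^n)$; the same brackets denote the scalar product in $\mathbb R^d$.

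Let $x(\theta)$ solve $dx_t=S(\theta,t,x_t)\,dt$ with initial value $x_0$. Put
$$
b=\sigma^{-1}S,\qquad h_\theta(t)=\dot b(\theta,t,x_t(\theta)),\qquad \mathbb I(\theta)=\int_0^1h_\theta(t)^*h_\theta(t)\,dt .
$$
Fix $\beta>1$ and let $m=\lceil\beta\rceil-1$. We use three conditions.

$\mathcal C1$. *The Borel functions $S(\theta,t,x)$, $\theta\in\mathbb R^d$, and $\sigma(t,x)$ are Lipschitz and of linear growth in $x$, uniformly in $t$ and in bounded sets of $\theta$. The inverse $\sigma^{-1}$ exists and is bounded.*

$\mathcal C2$. *The function $S$ has $m$ derivatives in $\theta$. Uniformly in $t$ and in bounded sets of $(\theta,x)$, they are bounded, and those of order $m$ are Hölder in $\theta$ with exponent $\beta-m$.*

$\mathcal C3$. *On $\bar\Theta$, the map $\theta\mapsto x(\theta)$ is injective and $\mathbb I(\theta)$ is positive definite.*

The conditions $\mathcal C1$–$\mathcal C3$ of [13], where $\Theta$ is convex, imply these with $\beta=2$. Indeed, $S$ can be extended in $\theta$ by Stein's linear operator, which is bounded in both $L^\infty$ and $W^{2,\infty}$ [20, Chapter VI]. The uniform identifiability and non-degeneracy assumed in [13] pass to $\bar\Theta$ by continuity.

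We may assume that the coefficients and their derivatives in $\theta$ are bounded in $x$. To see this, take a ball containing the unit neighbourhood of all $x_t(\theta)$ with $\operatorname{dist}(\theta,\Theta)\le1$. In $S$ and $\sigma$, replace $x$ by its projection onto this ball. By (2.3) below, this changes $\mathbf P_\theta$ by at most $Ce^{-c/\varepsilon^2}$ in total variation. All statistics are built from the modified coefficients. The measures $\mathbf P_\theta$ are then equivalent, with densities given by Girsanov's formula [16].

We shall often use the exponential inequality: a continuous martingale starting at $0$ with quadratic variation at most $s^2$ exceeds $\lambda s$ in absolute value with probability at most $2e^{-\lambda^2/2}$. Put $\beta_0=\min(\beta,2)$ and $\gamma=1-1/\beta_0$.

**Lemma 1.** *There is a compact neighbourhood $\Theta_1$ of $\bar\Theta$ such that, for $\theta,\vartheta\in\Theta_1$,*
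$$
|\dot b(\theta,t,x)-\dot b(\vartheta,t,y)|\le C(|\theta-\vartheta|+|x-y|)^\gamma, \tag{2.1}
$$
$$
\mathbb I(\theta)\ge c\mathbb J,\qquad c|\theta-\vartheta|\le\|x(\theta)-x(\vartheta)\|_\infty\le C|\theta-\vartheta|, \tag{2.2}
$$
$$
\mathbf P_\theta\big(\|X-x(\theta)\|_\infty>\varepsilon\lambda\big)\le Ce^{-c\lambda^2},\qquad\lambda>0. \tag{2.3}
$$
*The bound (2.1) holds on any bounded set of parameters.*

**Proof.** The function $\dot b$ is Hölder in $\theta$ with exponent $\beta_0-1\ge\gamma$. Comparing it with a difference quotient of step $s\le1$ gives
$$
|\dot b(\theta,t,x)-\dot b(\theta,t,y)|\le C\big(|x-y|/s+s^{\beta_0-1}\big).
$$
Take $s=|x-y|^{1/\beta_0}$ if $|x-y|\le1$, and use boundedness otherwise. This proves (2.1).

Gronwall's lemma gives the last inequality in (2.2) and, with the exponential inequality, (2.3). Hence $\mathbb I$ is continuous, and $\mathbb I\ge c\mathbb J$ near $\bar\Theta$.

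Suppose that the remaining inequality fails on every neighbourhood of $\bar\Theta$. Then there are $\theta_k\ne\vartheta_k$ approaching $\bar\Theta$ with $\|x(\theta_k)-x(\vartheta_k)\|_\infty=o(|\theta_k-\vartheta_k|)$. By compactness and injectivity, we may assume that both sequences tend to one point $\theta\in\bar\Theta$ and that $(\theta_k-\vartheta_k)/|\theta_k-\vartheta_k|\to u$. Subtract the two integral equations and divide by $|\theta_k-\vartheta_k|$. In the limit, $\int_0^t\dot S(\theta,s,x_s(\theta))u\,ds=0$ for all $t$. This contradicts $\mathbb I(\theta)>0$. ∎

The columns of $a_\theta=h_\theta\mathbb I(\theta)^{-1/2}$ form an orthonormal basis of the *tangent space* $\mathcal T_\theta\subset\mathbb H$. We also regard $a_\theta$ as an isometry from $\mathbb R^d$ into $\mathbb H$. By Lemma 1, both $a_\theta$ and $\mathbb I(\theta)$ are $\gamma$-Hölder in $\theta$. The next lemma is a version of the transformation in [11].

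**Lemma 2.** *There are linear isometries $V_\theta$ of $\mathbb H$ onto $\mathcal T_\theta^\perp$, $\theta\in\Theta_1$, which are $\gamma$-Hölder in $\theta$ in the operator norm.*

**Proof.** Fix an orthonormal basis $(e_j)$ of $\mathbb H$. By compactness, there is $j_0$ such that the frame $\mathbf e=(e_{j_0+1},\dots,e_{j_0+d})$ satisfies $\|a_\theta^*\mathbf e\|_{\rm op}\le1/2$ for all $\theta\in\Theta_1$. Put
$$
K=(\mathbb J-a_\theta^*\mathbf e)^{-1},\qquad U_\theta=\mathrm{Id}-(\mathbf e-a_\theta)K(\mathbf e-a_\theta)^*.
$$
Since $(\mathbf e-a_\theta)^*\mathbf e=K^{-1}$, we have $U_\theta\mathbf e=a_\theta$. Since $(\mathbf e-a_\theta)^*(\mathbf e-a_\theta)=K^{-1}+(K^*)^{-1}$, we have $U_\theta^*U_\theta=\mathrm{Id}$. Being a finite-rank perturbation of the identity, $U_\theta$ is therefore unitary. Define $V_\theta e_j=U_\theta e_j$ for $j\le j_0$, and $V_\theta e_j=U_\theta e_{j+d}$ for $j>j_0$. ∎

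For $\vartheta\in\Theta_1$, introduce the residual
$$
B^\vartheta_t=\varepsilon^{-1}\int_0^t\sigma(s,X_s)^{-1}\big[dX_s-S(\vartheta,s,X_s)\,ds\big].
$$
Write $B^\vartheta(f)=\int_0^1f^*dB^\vartheta$, and similarly $W(f)$. Let $f_{t,i}$ be $\mathbf 1_{[0,t]}$ times the $i$th unit vector of $\mathbb R^n$. Define
$$
Z_\vartheta=B^\vartheta(a_\vartheta),\qquad w^\vartheta_i(t)=B^\vartheta(V_\vartheta f_{t,i}),
$$
taking a continuous version of $w^\vartheta$.

Under $\mathbf P_\vartheta$, the residual $B^\vartheta$ is a Wiener process and $X$ is a function of it. Lemma 2 then shows that $Z_\vartheta\sim\mathcal N(0,\mathbb J)$, that $w^\vartheta$ is an independent Wiener process, and that **$X$ is almost surely a Borel function of $(Z_\vartheta,w^\vartheta)$**.

Given $\vartheta$, we parametrize the true value by $\theta=\vartheta+\varepsilon\mathbb I(\vartheta)^{-1/2}v$. Under $\mathbf P_\theta$,
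$$
dB^\vartheta_t=\rho_v(t)\,dt+dW_t,\qquad \rho_v(t)=\varepsilon^{-1}\big[b(\theta,t,X_t)-b(\vartheta,t,X_t)\big].
$$
The likelihood ratio is $L_v=d\mathbf P_\theta/d\mathbf P_\vartheta=\exp\{B^\vartheta(\rho_v)-\frac12\|\rho_v\|^2\}$.

Call $\vartheta$ *near* $\theta$ if $|\theta-\vartheta|\le\varepsilon\ell^3$, and put $\Omega_\vartheta=\{\|X-x(\vartheta)\|_\infty\le\varepsilon\ell^2\}$. If $\vartheta$ is near $\theta$, then (2.1) gives
$$
\|\rho_v-a_\vartheta v\|_\infty\le C\varepsilon^\gamma\ell^6\le\varepsilon^{\gamma/2}\quad\text{on }\Omega_\vartheta. \tag{2.4}
$$

We next approximate $L_v$ by a finite combination of exponentials in $v$, on the cube
$$
Q=[-R,R]^d,\qquad R=(8\beta\ell)^{1/2}.
$$
Two classical facts about polynomials of degree at most $D$ in each variable on $[e^{-1},e]^d$ are needed (see [21]).

- *Jackson's theorem.* There are continuous linear operators from the continuous functions into these polynomials whose uniform error on $f$ is at most $CD^{-\beta}\|f\|_\beta$. Here $\|f\|_\beta$ is the sum of the uniform norms of the derivatives up to order $m$ and of the $(\beta-m)$-Hölder constants of those of order $m$. One may use de la Vallée Poussin means after the cosine substitution.
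- If such a polynomial is bounded by $1$ on the cube, the absolute values of its coefficients sum to at most $C^D$, with $C$ depending only on $d$. This follows from its Chebyshev expansion.

In Lemmas 3 and 4, $\kappa>0$ is a small fixed number, and $C$ may depend on it. The notation $\varepsilon^{-O(\kappa)}$ stands for a quantity bounded by $\varepsilon^{-C_0\kappa}$ for small $\varepsilon$, where $C_0$ does *not* depend on $\kappa$. Constants and fixed powers of $\ell$ are of this form. We drop the index $\vartheta$ from $B,Z,w,a$.

**Lemma 3.** *Let $\kappa$ be small enough. For each $\vartheta\in\Theta_1$, there are an event $G\subset\Omega_\vartheta\cap\{Z\in2Q\}$, a finite non-random set $\mathcal Y\subset\mathbb R^d$, and statistics $c_y$ $(y\in\mathcal Y)$ and $\tilde L_v$ $(v\in Q)$, such that*
$$
\#\mathcal Y\le C\ell^d,\qquad |y|\le C_0\kappa\sqrt\ell,\qquad |c_y|\le\varepsilon^{\gamma/2}\mathbf 1_G .
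$$
*Moreover, uniformly in $\vartheta$ and $v\in Q$,*
$$
\mathbf E_\theta(\tilde L_v/L_v-1)^2\le Cr_\varepsilon^2, \tag{2.5}
$$
$$
\mathbf E_\vartheta\big[e^{\langle v,Z\rangle-|v|^2/2}\mathbf 1_{G^c}\big]\le C\varepsilon^\beta, \tag{2.6}
$$
$$
\tilde L_v=e^{\langle v,Z\rangle-|v|^2/2}\Big(1+\sum_{y\in\mathcal Y}c_ye^{\langle v,y\rangle}+O(\varepsilon^\beta)\Big)\quad\text{on }G, \tag{2.7}
$$
*where the bound on the remainder is non-random.*

**Proof.** *Step 1: approximation of the trend.* For fixed $(t,X_t)$, split $v\mapsto\rho_v(t)$ into its Taylor polynomial of degree $m$ at $0$ and a remainder. The derivatives of the remainder up to order $m$ vanish at $0$. Those of order $m$ have Hölder constant at most $C\varepsilon^{\beta-1}$. Hence, as a function of
$$
s=(e^{v_1/R},\dots,e^{v_d/R})\in[e^{-1},e]^d,
$$
the remainder has $\|\cdot\|_\beta$-norm at most $C\varepsilon^{\beta-1}R^\beta$.

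Replace the remainder by its Jackson polynomial in $s$ of degree $D=\lfloor\kappa\ell\rfloor$, and call the resulting function $p_v(t)$. Then
$$
\|p_v-\rho_v\|_\infty\le C\varepsilon^{\beta-1}(R/D)^\beta\le Cr_\varepsilon,\qquad v\in Q. \tag{2.8}
$$
Write $p_v=av+q_v$. Then $q_v(t)$ is a polynomial in $(v,s)$ with bounded adapted coefficients.

For a polynomial in $(v,s)$, let $|\cdot|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Until the first time that $|X_t-x_t(\vartheta)|$ exceeds $\varepsilon\ell^2$, the contributions to $|q(t)|_1$ are:

- at most $C(\varepsilon\ell^2)^\gamma$ from the linear Taylor term, by (2.1);
- at most $C\varepsilon$ from the Taylor terms of degrees $2,\dots,m$;
- at most $\varepsilon^{\beta-1-O(\kappa)}$ from the Jackson polynomial.

Thus $|q(t)|_1\le\varepsilon^{\gamma-O(\kappa)}$ until that time.

*Step 2: the likelihood ratio.* Put $\tilde L_v=\exp\{B(p_v)-\frac12\|p_v\|^2\}$. Under $\mathbf P_\theta$,
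$$
\tilde L_v/L_v=\exp\{W(p_v-\rho_v)-\tfrac12\|p_v-\rho_v\|^2\}.
$$
By (2.8), this variable has mean $1$ and second moment at most $e^{Cr_\varepsilon^2}$. This proves (2.5).

Further,
$$
\ln\tilde L_v=\langle v,Z\rangle-\tfrac12|v|^2+\xi,\qquad \xi=B(q_v)-\langle av,q_v\rangle-\tfrac12\|q_v\|^2 .
$$
Here $\xi$ is a polynomial of degree at most $2m$ in $v$ and at most $2D$ in each $s_i$. It has at most $C\ell^d$ coefficients. Apply the exponential inequality with $\lambda=\ell^2$ to each coefficient of $B(q_v)$, stopped at the time in Step 1. Together with (2.3), this shows that for small $\kappa$ the event
$$
G_0=\Omega_\vartheta\cap\{|\xi|_1\le\varepsilon^{3\gamma/4}\}
$$
satisfies $\mathbf P_\vartheta(G_0^c)\le e^{-\ell^3}$.

Put $G=G_0\cap\{Z\in2Q\}$. By the Cauchy–Schwarz inequality and the Gaussian tail bound, the left side of (2.6) is at most $e^{|v|^2/2-\ell^3/2}+2de^{-R^2/2}$. This proves (2.6).

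*Step 3: passage to exponentials.* On $G$ and for $v\in Q$,
$$
|\xi|\le\varepsilon^{3\gamma/4}R^{2m}e^{2dD}\le\varepsilon^{\gamma/2}.
$$
With $N=\lceil2\beta/\gamma\rceil$, it follows that
$$
e^\xi=1+\Xi+O(\varepsilon^\beta),\qquad \Xi=\sum_{k=1}^N\frac{\xi^k}{k!},\qquad|\Xi|_1\le2\varepsilon^{3\gamma/4}.
$$
The polynomial $\Xi$ has degree at most $2mN$ in $v$ and at most $2ND$ in each $s_i$. Note that $N$ does not depend on $\kappa$.

Put $\tau=\varepsilon^\kappa$, $M=\lceil\beta/\kappa\rceil$ and
$$
\tilde v_i=\tau^{-1}\sum_{k=1}^M\frac{(-1)^{k+1}}k\,(e^{\tau v_i}-1)^k .
$$
The logarithmic series gives $|\tilde v_i-v_i|\le C\tau^MR^{M+1}\le C\varepsilon^\beta R^{M+1}$ on $Q$. Replacing $\Xi(v,s)$ by $\Xi(\tilde v,s)$ therefore causes an error of at most $\varepsilon^{3\gamma/4-O(\kappa)}\varepsilon^\beta\le\varepsilon^\beta$.

Expanding, we get $\Xi(\tilde v,s)=\sum_yc_ye^{\langle v,y\rangle}$. The exponents are $y=j/R+\tau j'$, with integer vectors satisfying $0\le j_i\le2ND$ and $0\le j_i'\le2mNM$. They obey the stated bounds. Finally,
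$$
\sum_y|c_y|\le2\varepsilon^{3\gamma/4}(C/\tau)^{2mN}\le\varepsilon^{\gamma/2}
$$
for small $\kappa$. Set $c_y=0$ outside $G$. ∎

Let $\varphi$ and $\varphi_2$ be the densities of $\mathcal N(0,\mathbb J)$ and $\mathcal N(0,2\mathbb J)$. Let $\mu$ be the Wiener measure on $C([0,1],\mathbb R^n)$, and write $\mu(F)=\int F\,d\mu$.

**Lemma 4.** *For each $\vartheta\in\Theta_1$, there is a statistic $k_\vartheta$ with*
$$
0\le k_\vartheta\le(1+\varepsilon^{\gamma/4})\,\varphi(Z_\vartheta)\,\mathbf 1_{\Omega_\vartheta} \tag{2.9}
$$
*and the following property. If $\vartheta$ is near $\theta\in\Theta$, then for every Borel function $F$ with $|F|\le1$,*
$$
\big|\mathbf E_\theta[k_\vartheta F(w^\vartheta)]-\varphi_2(v)\mu(F)\big|\le Cr_\varepsilon e^{-|v|^2/8}+C\varepsilon^\beta. \tag{2.10}
$$

**Proof.** Write $c_y=c_y(Z,w)$. Choose the Borel functions so that $|c_y(z,w)|\le\varepsilon^{\gamma/2}\mathbf 1_{\{z\in2Q\}}$ everywhere. On bounded Borel functions of $(z,w)$, define
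$$
(\mathcal S\Gamma)(z,w)=\sum_{y\in\mathcal Y}c_y(z-y,w)\,\Gamma(z-y,w)\,\frac{\varphi(z-y)^2}{\varphi(z)^2}.
$$
When $z-y\in2Q$, the last ratio equals $\exp\{2\langle z-y,y\rangle+|y|^2\}\le\varepsilon^{-O(\kappa)}$. So in the uniform norm,
$$
\|\mathcal S\|_{\rm op}\le\varepsilon^{\gamma/2-O(\kappa)}\le\tfrac12\varepsilon^{\gamma/4}
$$
for small $\kappa$, which we now fix. The function $\Gamma=\sum_{j\ge0}(-\mathcal S)^j1$ solves $\Gamma+\mathcal S\Gamma=1$ and satisfies $|\Gamma-1|\le\varepsilon^{\gamma/4}$. Define
$$
k_\vartheta=\Gamma(Z,w)\,\varphi(Z)\,\mathbf 1_G .
$$
Then (2.9) holds.

Multiply the equation $\Gamma+\mathcal S\Gamma=1$ by $\varphi(z)^2e^{\langle v,z\rangle-|v|^2/2}$ and integrate in $z$. In the term with index $y$, shift the variable by $y$. For every $w$, this gives the exact identity
$$
\int\Gamma(z,w)\varphi(z)^2e^{\langle v,z\rangle-|v|^2/2}\Big(1+\sum_yc_y(z,w)e^{\langle v,y\rangle}\Big)dz=\int\varphi(z)\varphi(z-v)\,dz=\varphi_2(v).
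$$
Now multiply by $F(w)$ and integrate against $\mu$. Recall that $(Z,w)$ has law $\mathcal N(0,\mathbb J)\otimes\mu$ under $\mathbf P_\vartheta$, and that the $c_y$ vanish outside $G$. By (2.6) and (2.7),
$$
\mathbf E_\vartheta[k_\vartheta F(w)\tilde L_v]=\varphi_2(v)\mu(F)+O(\varepsilon^\beta),\qquad v\in Q. \tag{2.11}
$$

By (2.4), on $\Omega_\vartheta$ we have $|Z-W(a)-v|\le1$ under $\mathbf P_\theta$. Since $W(a)\sim\mathcal N(0,\mathbb J)$,
$$
\mathbf E_\theta k_\vartheta^2\le C\,\mathbf E\,e^{-|W(a)+v|^2/2}\le Ce^{-|v|^2/4}. \tag{2.12}
$$
For $v\in Q$, the left side of (2.11) equals $\mathbf E_\theta[k_\vartheta F(w)\tilde L_v/L_v]$. By (2.5), (2.12) and the Cauchy–Schwarz inequality, it differs from $\mathbf E_\theta[k_\vartheta F(w)]$ by at most $Cr_\varepsilon e^{-|v|^2/8}$.

For $v\notin Q$, both terms on the left of (2.10) are at most $Ce^{-R^2/8}=C\varepsilon^\beta$ in absolute value. ∎

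## 3. Main results

### 3.1. The test

For $\vartheta$ in the finite grid $\varepsilon^2\mathbb Z^d\cap\Theta_1$, put
$$
\pi_\vartheta=\frac{\varepsilon^d\sqrt{\det\mathbb I(\vartheta)}}{1+\varepsilon^{\gamma/5}}\;k_\vartheta .
$$
If $\sum_\vartheta\pi_\vartheta\le1$, select the point $\vartheta$ with probability $\pi_\vartheta$ and set $\hat W_\varepsilon=w^\vartheta$. If no point is selected, or if $\sum_\vartheta\pi_\vartheta>1$, let $\hat W_\varepsilon$ be a Wiener process independent of the data. The auxiliary randomization has no first-order effect, and Proposition 1 removes it altogether.

Choose any Borel set $A\subset C([0,1],\mathbb R^n)$ with $\mu(A)=\alpha$. Define
$$
\zeta_\varepsilon=\inf_{\theta\in\Theta}\|X-x(\theta)\|_\infty,\qquad
\hat\psi_\varepsilon=\mathbf 1\{\hat W_\varepsilon\in A\ \text{ or }\ \zeta_\varepsilon>\varepsilon\ell^2\}.
$$
The sets $\{\int_0^1|w(t)|^2dt>c_\alpha\}$ and $\{\int_0^1|w(t)-tw(1)|^2dt>d_\alpha\}$ give, for $n=1$, the two thresholds used in [13].

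**Theorem 1.** *Under $\mathcal C1$–$\mathcal C3$, the following hold.*

(i) *With the inner supremum taken over all Borel sets,*
$$
\sup_{\theta\in\Theta}\ \sup_{A'}\big|\mathbf P_\theta(\hat W_\varepsilon\in A')-\mu(A')\big|\le C\varepsilon^{\beta-1}\Big(\ln\frac1\varepsilon\Big)^{-\beta/2}.
$$

(ii) *For all $\theta\in\Theta$, $t\in[0,1]$ and $i\le n$, we have $\hat W_{\varepsilon,i}(t)-W(V_\theta f_{t,i})\to0$ in $\mathbf P_\theta$-probability.*

*In particular, $\hat\psi_\varepsilon$ is ADF and $\delta_\alpha(\hat\psi_\varepsilon)\le Cr_\varepsilon$, with $C$ independent of $A$ and $\alpha$.*

Pure noise would satisfy (i) alone. The content of the theorem is that (i) and (ii) hold together.

**Proof.** Fix $\theta\in\Theta$. The vectors $u=(\theta-\vartheta)/\varepsilon$ lie on a lattice of mesh $\varepsilon$, and at most $C\varepsilon^{-d}\ell^{3d}$ grid points are near $\theta$. Let
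$$
\Omega^*=\Omega_\theta\cap\{|W(a_\vartheta-a_\theta)|\le\varepsilon^{\gamma/2}\text{ for all grid points }\vartheta\text{ near }\theta\}.
$$
The Gaussian vectors here have standard deviations at most $C(\varepsilon\ell^3)^\gamma$. So (2.3) and the union bound give $\mathbf P_\theta(\Omega^*)\ge1-e^{-\ell^3}$.

We claim that on $\Omega^*$ only near points have $\pi_\vartheta>0$, and that $\sum_\vartheta\pi_\vartheta\le1$. If $\vartheta$ is not near $\theta$, then (2.2) gives
$$
\|X-x(\vartheta)\|_\infty\ge c\varepsilon\ell^3-\varepsilon\ell^2>\varepsilon\ell^2,
$$
so $k_\vartheta=0$. If $\vartheta$ is near $\theta$ and $k_\vartheta>0$, then (2.4) gives
$$
Z_\vartheta=W(a_\theta)+\mathbb I(\theta)^{1/2}u+O(\varepsilon^{\gamma/2}).
$$
By (2.9) and the Lipschitz continuity of $\varphi$,
$$
\sqrt{\det\mathbb I(\vartheta)}\,k_\vartheta\le\sqrt{\det\mathbb I(\theta)}\,\varphi\big(W(a_\theta)+\mathbb I(\theta)^{1/2}u\big)+C\varepsilon^{\gamma/4}.
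$$
The first term on the right is a probability density in $u$ with a bounded Lipschitz constant. Comparing its Riemann sum with its integral, we obtain
$$
\sum_\vartheta\varepsilon^d\sqrt{\det\mathbb I(\vartheta)}\,k_\vartheta\le1+C\varepsilon^{\gamma/4}\ell^{3d}\le1+\varepsilon^{\gamma/5}.
$$
This proves the claim.

Take $F=\mathbf 1_{A'}-\mu(A')$, so that $\mu(F)=0$. The independent Wiener process contributes nothing to $\mathbf E_\theta F(\hat W_\varepsilon)$. Also, $\sum_\vartheta\pi_\vartheta\le C\varepsilon^{-d}$ always. Hence
$$
\mathbf E_\theta F(\hat W_\varepsilon)=\sum_{\vartheta\text{ near }\theta}\mathbf E_\theta[\pi_\vartheta F(w^\vartheta)]+O(\varepsilon^{-d}e^{-\ell^3}).
$$
By Lemma 4 and the bound $|v|\ge c|u|$, the sum is at most
$$
C\sum_{\vartheta\text{ near }\theta}\varepsilon^d\big(r_\varepsilon e^{-c|u|^2}+\varepsilon^\beta\big)\le C(r_\varepsilon+\varepsilon^\beta\ell^{3d})\le Cr_\varepsilon
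$$
in absolute value. All bounds are uniform in $\theta$ and $A'$, so (i) follows.

Now apply Lemma 4 with $F=1$. The probability that a near point is selected equals
$$
\sum_{\vartheta\text{ near }\theta}\varepsilon^d\sqrt{\det\mathbb I(\vartheta)}\,\varphi_2\big(\mathbb I(\vartheta)^{1/2}u\big)+o(1),
$$
which tends to $1$. For a selected near point, $\Omega_\vartheta$ holds. Since $V_\vartheta f_{t,i}\perp\mathcal T_\vartheta$, (2.4) gives
$$
w_i^\vartheta(t)=W(V_\vartheta f_{t,i})+\langle V_\vartheta f_{t,i},\rho_v-a_\vartheta v\rangle=W(V_\vartheta f_{t,i})+O(\varepsilon^{\gamma/2}).
$$
By Lemma 2 and the union bound, the maximum of $|W((V_\vartheta-V_\theta)f_{t,i})|$ over near grid points tends to zero in probability. This proves (ii).

Finally, $\mathbf P_\theta(\zeta_\varepsilon>\varepsilon\ell^2)\le e^{-\ell^3}$ by (2.3). ∎

We turn to the power. For $g\in\mathbb H$, let $\mathbf P_{\theta,g}$ be the law of (1.1) with the trend
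$$
S(\theta,t,x)+\varepsilon\sigma(t,x)g(t).
$$
Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 2.** *Assume $\mathcal C1$–$\mathcal C3$.*

(i) *For $\theta\in\Theta$, $g\in\mathbb H$ and every Borel set $A'$,*
$$
\mathbf P_{\theta,g}(\hat W_\varepsilon\in A')\longrightarrow\mu\Big\{w:\ w+\int_0^\cdot(V_\theta^*g)(s)\,ds\in A'\Big\},\qquad\|V_\theta^*g\|=\operatorname{dist}(g,\mathcal T_\theta).
$$
*The Cramér–von Mises region $A=\{\int_0^1|w|^2dt>c_\alpha\}$ gives limiting power greater than $\alpha$ for every $g\notin\mathcal T_\theta$. No test in $\mathcal K_\alpha$ has limiting power above $\Phi(\operatorname{dist}(g,\mathcal T_\theta)-z_\alpha)$, and $\hat\psi_\varepsilon$ attains this value for a suitable $A$ depending on $(\theta,g)$.*

(ii) *Let the true trend $S(t,x)$ be Lipschitz and of linear growth in $x$, uniformly in $t$. Let $y$ solve $dy_t=S(t,y_t)\,dt$, $y_0=x_0$. If $y\notin\{x(\theta):\theta\in\bar\Theta\}$, then the power of $\hat\psi_\varepsilon$ tends to $1$. Otherwise, no test in $\mathcal K_\alpha$ has power tending to $1$.*

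**Proof.** (i) Realize the solutions under $\mathbf P_\theta$, for all $\varepsilon$, with the same $W$. Let $w^0$ be the Wiener process $w^0_i(t)=W(V_\theta f_{t,i})$. Theorem 1(ii) gives $F(\hat W_\varepsilon)\to F(w^0)$ in $L^2$ for bounded continuous cylinder functions $F$. Such functions are dense in $L^2(\mu)$, so Theorem 1(i) extends the convergence to all bounded Borel $F$.

Multiply by the density $d\mathbf P_{\theta,g}/d\mathbf P_\theta=\exp\{W(g)-\frac12\|g\|^2\}$, which is square integrable and does not depend on $\varepsilon$. Under the new measure, $W(V_\theta f)$ acquires the mean $\langle f,V_\theta^*g\rangle$. This gives the stated limit. The norm identity holds because $V_\theta V_\theta^*$ is the projection onto $\mathcal T_\theta^\perp$. The same density shows that $\mathbf P_{\theta,g}(\zeta_\varepsilon>\varepsilon\ell^2)\to0$.

By the Karhunen–Loève expansion, the limit of the Cramér–von Mises statistic is a sum of independent $\chi^2_1$ variables with positive weights. If $V_\theta^*g\ne0$, at least one of them is non-central. The limiting power then exceeds $\alpha$.

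Let $h_\theta u$ be the projection of $g$ onto $\mathcal T_\theta$. By (2.1) and Girsanov's formula, the Kullback–Leibler divergence of $\mathbf P_{\theta,h_\theta u}$ from $\mathbf P_{\theta+\varepsilon u}$ tends to zero. So every test in $\mathcal K_\alpha$ has size $\alpha+o(1)$ under $\mathbf P_{\theta,h_\theta u}$. The Neyman–Pearson lemma for the Gaussian shift from $h_\theta u$ to $g$ gives the upper bound. For $g\notin\mathcal T_\theta$, it is attained with $A=\{w:w(V_\theta^*g)>z_\alpha\|V_\theta^*g\|\}$. For $g\in\mathcal T_\theta$, any $A$ attains it.

(ii) We have $\|X-y\|_\infty\to0$ in probability. In the first case, $\zeta_\varepsilon$ therefore tends to a positive constant, and the power tends to $1$.

Suppose instead that $y=x(\theta)$ with $\theta\in\bar\Theta$. Then $S(t,y_t)=S(\theta,t,y_t)$ for almost all $t$. The Kullback–Leibler divergence of $\mathbf P_\theta$ from the alternative is thus at most
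$$
C\varepsilon^{-2}\,\mathbf E_\theta\|X-y\|_\infty^2\le C.
$$
Power tending to $1$ would force $\mathbf E_\theta\psi_\varepsilon\to1$. But $\mathbf P_\theta$ is within $o(1)$ in total variation of $\mathbf P_{\theta_\varepsilon}$, where $\theta_\varepsilon\in\Theta$ and $|\theta_\varepsilon-\theta|\le\varepsilon^2$. So $\psi_\varepsilon\notin\mathcal K_\alpha$. ∎

**Proposition 1.** *There is a non-randomized statistic with values in $C([0,1],\mathbb R^n)$ that can replace $\hat W_\varepsilon$ in Theorem 1(i), in the bound on $\delta_\alpha(\hat\psi_\varepsilon)$, and in Theorem 2.*

**Proof.** Put $t_0=\varepsilon^{2\beta+2}$ and $Y_t=\int_0^t\sigma(s,X_s)^{-1}dX_s$. Define
$$
Y'_t=\sqrt2\,Y_{t/2}\ \ (t\le t_0),\qquad Y'_t=Y'_{t_0}+Y_t-Y_{t_0}\ \ (t>t_0),\qquad \eta=\frac{Y_{t_0}-Y_{t_0/2}}{\varepsilon\sqrt{t_0/2}}.
$$
Let $X'$ solve $dX'_t=\sigma(t,X'_t)\,dY'_t$ with $X'_0=x_0$.

Under $\mathbf P_\theta$, the trend of $Y$ is $b(\theta,t,X_t)$. Consider instead the bounded adapted trend equal to $\sqrt2\,b(\theta,2t,X'_{2t})$ on $[0,t_0/2]$, to $0$ on $(t_0/2,t_0]$, and to $b(\theta,t,X'_t)$ afterwards. With this trend, $(X',\eta)$ has exactly the law $\mathbf P_\theta\otimes\mathcal N(0,\mathrm{Id})$.

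Gronwall's lemma gives $\mathbf E_\theta|X_t-X'_t|^2\le Ct_0$. So the divergence between the two laws of $Y$ is at most $Ct_0/\varepsilon^2=C\varepsilon^{2\beta}$. By Pinsker's inequality, the law of $(X',\eta)$ under $\mathbf P_\theta$ is within $C\varepsilon^\beta$ of this product law in total variation. Under $\mathbf P_{\theta,g}$, the same argument applies with the additional term $C\int_0^{t_0}|g|^2dt\to0$ in the divergence.

It remains to compute $\hat W_\varepsilon$ from $X'$, to generate all auxiliary variables as Borel functions of $\eta$, and to compute $\zeta_\varepsilon$ from $X$ as before. ∎

### 3.2. Lower bound

Fix $\beta>1$, put $g_0(t)=\sqrt2\cos\pi t$, and consider the scalar model
$$
dX_t=\big[\theta+\theta_+^\beta\,g_0(t)\big]dt+\varepsilon\,dW_t,\qquad X_0=0,\quad\theta\in(-1,1). \tag{3.1}
$$
It satisfies $\mathcal C1$–$\mathcal C3$, and $g_0\perp\mathcal T_0$. For a test $\psi_\varepsilon$, define the slope of its local power at $\theta=0$ by
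$$
\lambda(\psi_\varepsilon)=\frac{d}{dv}\,\mathbf E_{0,vg_0}\psi_\varepsilon\Big|_{v=0}.
$$

**Theorem 3.** *In the model (3.1), there are $c,C>0$, depending only on $\beta$, such that for all small $\varepsilon$, all $\alpha$ and every test $\psi_\varepsilon$,*
$$
\delta_\alpha(\psi_\varepsilon)\ge r_\varepsilon\big(c\,|\lambda(\psi_\varepsilon)|-C\ell^{-1/2}\big). \tag{3.2}
$$
*Further, let $\tilde W_\varepsilon$ be any statistic with values in $C[0,1]$, possibly randomized. Suppose that for each $v\in\mathbb R$ it converges weakly under $\mathbf P_{0,vg_0}$ to $w+v\bar g$, where $w$ is a Wiener process and $\bar g\not\equiv0$ is a fixed continuous function vanishing at $0$. Then*
$$
\liminf_{\varepsilon\to0}\ r_\varepsilon^{-1}\sup_{\theta}\sup_{A'}\big|\mathbf P_\theta(\tilde W_\varepsilon\in A')-\mu(A')\big|>0. \tag{3.3}
$$

By Theorem 2(i), the process $\hat W_\varepsilon$ satisfies the assumption of (3.3). So its error in this model is exactly of order $r_\varepsilon$.

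**Proof.** Let $\Pi(u,v)$ be the rejection probability of $\psi_\varepsilon$ when the trend is $\varepsilon(u+vg_0(t))$. In this two-parameter family, the statistic $\varepsilon^{-1}(X_1,\int_0^1g_0\,dX)$ is sufficient. It is normal with mean $(u,v)$ and unit covariance. Hence $\Pi$ is the Gaussian convolution of a function with values in $[0,1]$, and its derivatives of each order are bounded by absolute constants.

Write $\lambda=\lambda(\psi_\varepsilon)=\partial_v\Pi(0,0)$, $\delta=\delta_\alpha(\psi_\varepsilon)$ and $\nu=\varepsilon^{\beta-1}$. Taking $\theta=\varepsilon u$ in (3.1) gives
$$
|\Pi(u,\nu u_+^\beta)-\alpha|\le\delta,\qquad|u|<1/\varepsilon. \tag{3.4}
$$
Taylor's formula gives, for all $u$,
$$
\Pi(u,\nu u_+^\beta)=\Pi(u,0)+\lambda\nu u_+^\beta+O\big(\nu|u|^{\beta+1}+\nu^2|u|^{2\beta}\big). \tag{3.5}
$$

Away from the origin, the Fourier transform of the distribution $u_+^\beta$ is a non-zero multiple of $(i\omega)^{-\beta-1}$. So there is a complex Schwartz function $\chi$, with Fourier transform $\hat\chi$ supported in $[1,2]$, such that
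$$
J=\int\chi(u)u_+^\beta\,du\ne0.
$$
Put $\Lambda=2\sqrt{\beta\ell}$ and $\chi_\Lambda(u)=\Lambda\chi(\Lambda u)$. Since $\int\chi_\Lambda=0$ and $\chi$ decays rapidly, (3.4) gives
$$
\Big|\int\chi_\Lambda(u)\,\Pi(u,\nu u_+^\beta)\,du\Big|\le C\delta+C\varepsilon^\beta .
$$

The function $\Pi(\cdot,0)$ is the convolution of $\varphi$ with a function bounded by $1$. The Fourier transform of $\chi_\Lambda*\varphi$ is $\hat\chi(\omega/\Lambda)e^{-\omega^2/2}$, which is supported in $[\Lambda,2\Lambda]$. Using $\|f\|_{L^1}\le C(\|\hat f\|_{L^2}+\|\hat f'\|_{L^2})$, we get
$$
\Big|\int\chi_\Lambda(u)\,\Pi(u,0)\,du\Big|\le\|\chi_\Lambda*\varphi\|_{L^1}\le C\Lambda^{3/2}e^{-\Lambda^2/2}\le C\varepsilon^\beta .
$$
Integrating (3.5) against $\chi_\Lambda$ now yields
$$
|\lambda||J|\,\nu\Lambda^{-\beta}\le C\big(\delta+\varepsilon^\beta+\nu\Lambda^{-\beta-1}+\nu^2\Lambda^{-2\beta}\big).
$$
Since $\nu\Lambda^{-\beta}$ is a constant multiple of $r_\varepsilon$, this proves (3.2).

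For (3.3), choose $t>0$ with $\bar g(t)\ne0$, and take $\psi_\varepsilon=\mathbf 1\{\tilde W_\varepsilon(t)>0\}$ and $\alpha=1/2$. Then $\Pi(0,v)\to\Phi(v\bar g(t)/\sqrt t)$ for each $v$. The second derivatives of $\Pi$ are uniformly bounded, so $\lambda(\psi_\varepsilon)\to\bar g(t)/\sqrt{2\pi t}\ne0$. Now apply (3.2). ∎

Theorem 3 shows that the bound of Theorem 1 is optimal over the models satisfying $\mathcal C1$–$\mathcal C3$. It does not rule out a smaller error in a particular model, or for a particular test whose local power has zero slope. We also note that the construction uses the value of $\beta$, and that we have not optimized its constants or its computational cost.

## 4. Examples

**Example 1.** Let
$$
dX_t=\Big[1+\frac{e^\theta\,(1/2-t)_+^2}{1+X_t^2}\Big]dt+\varepsilon\,dW_t,\qquad\theta\in(0,1).
$$
The Fisher information of $[t,1]$ vanishes for $t\ge1/2$, so the theorem on the second test of [13] does not apply. The first test of [13] does not detect a change of the trend confined to $(1/2,1]$. This is the invisible alternative described there.

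Conditions $\mathcal C1$–$\mathcal C3$ hold for every $\beta$. For any prescribed $N$, Theorem 1 gives a Cramér–von Mises test of size $\alpha+O(\varepsilon^N)$. By Theorem 2, it is consistent against every such change that alters the limit path. Its limiting power also exceeds $\alpha$ against every local alternative $g\ne0$ supported in $(1/2,1]$.

**Example 2.** Consider the system
$$
dX^1_t=X^2_t\,dt+\varepsilon\,dW^1_t,\qquad dX^2_t=-\big(\theta_1X^1_t+\theta_2|X^2_t|\big)dt+\varepsilon\,dW^2_t,
$$
with $X_0=(1,0)$ and $\Theta=(1,2)\times(0,1)$. The state is two-dimensional and the trend is not differentiable in it.

The functions $x^1_t(\theta)$ and $|x^2_t(\theta)|$ are linearly independent, because only the second vanishes at $t=0$ and it does not vanish identically. As the trend is affine in $\theta$, this gives $\mathcal C3$, and $\mathcal C2$ holds for every $\beta$. The lack of smoothness in the state therefore costs nothing: size $\alpha+O(\varepsilon^N)$ is again attainable for any $N$, with the power described in Theorem 2.
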